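\documentclass{amsart}
\usepackage{amssymb,hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\be}{{\bf 1}}
\newcommand{\kk}{{\bf k}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\Ve}{\mathrm{Vec}}
\newcommand{\sVec}{\mathrm{sVec}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
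\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[A short proof for Frobenius exact categories]{A short proof of the structure theorem for Frobenius exact symmetric tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Coulembier, Etingof and Ostrik proved that a pre-Tannakian category over an algebraically closed field of characteristic $p>0$ has a fiber functor to the Verlinde category $\Ver_p$ exactly when it is Frobenius exact and of moderate growth, and that this functor is unique. We give a short proof of their theorem.

We first map the category to a semisimple one, in which a chosen object breaks into as many summands as possible. A computation with $p$-th powers in the Grothendieck ring then shows that an iterate of the Frobenius functor carries this object into the product of a pointed category with $\Ver_p$. The argument uses no internal criterion for Tannakian categories, no perfection of tensor categories, no lifting to characteristic zero and no modular representation theory of symmetric groups.
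\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\C$ be a pre-Tannakian category over an algebraically closed field $\kk$. One says that $\C$ has \emph{moderate growth} if, for each $X\in\C$, the length of $X^{\otimes n}$ is bounded by an exponential function of $n$. In characteristic zero, Deligne \cite{De2} showed that this condition forces the existence of a fiber functor to supervector spaces. In characteristic $p>0$ one has to allow a larger target, the \emph{Verlinde category} $\Ver_p$, and there is a further obstruction: the Frobenius functor $\Fr:\C\to\C\boxtimes\Ver_p$ of \cite{Os,EO,Co} may fail to be exact. When it is exact, $\C$ is called \emph{Frobenius exact}.

Write $\mathrm A^nX$ for the image of the skew-symmetrizer acting on $X^{\otimes n}$. The purpose of this paper is to give a simpler proof of the following theorem of Coulembier, Etingof and Ostrik \cite[Theorem~1.1]{CEO1}.

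\begin{theorem}\label{MainThm}
Let $\C$ be a pre-Tannakian category over an algebraically closed field $\kk$ of characteristic $p>0$. The following are equivalent:
\begin{enumerate}
\item there is a $\kk$-linear exact symmetric monoidal functor $\C\to\Ver_p(\kk)$;
\item $\C$ is Frobenius exact and has moderate growth;
\item $\C$ is Frobenius exact and each $X\in\C$ satisfies $\mathrm A^nX=0$ for some $n$.
\end{enumerate}
Any two functors as in {\rm (1)} are isomorphic.
\end{theorem}

The idea is as follows. Under (2) or (3), $\C$ maps to a semisimple category, and the length of the image of a fixed object is bounded independently of the functor. Choose a functor for which this length is maximal. The simple summands of the image are then \emph{stable}: they remain simple under every further functor to a semisimple category. The key step plays two such functors against each other.

The first is the Frobenius functor. It shows that, modulo $p$, the $p$-th power of the class of a stable object $Z$ is a non-zero multiple of the class of another stable object $\varphi(Z)$. The second adjoins a tensor automorphism with prescribed traces. It shows that $[Z]-\dim Z$ is nilpotent modulo $p$ if $Z$ occurs in $S\otimes S^*$ for a stable $S$. Together these give $\varphi^j(Z)=\be$ for large $j$. Applied to all the summands of $S\otimes S^*$, this makes $\varphi^j(S)$ invertible, and categories generated by invertible objects have super fiber functors.

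\begin{remark}
\begin{enumerate}
\item The proof in \cite{CEO1} rests on the internal characterization of Tannakian categories from \cite{Co}. To reach it, one compares the higher Frobenius twists with iterates of the first, introduces an enhanced Frobenius functor from the semisimplified representation category of $S_p$, passes to the perfection of $\C$, and analyzes a grading. The finiteness properties needed along the way use a theorem of De Concini and Procesi and an appendix by Kleshchev based on modular branching rules. None of this is needed here, and no result of \cite{CEO1} is invoked. Apart from generalities on tensor categories, the results we quote are stated in \S\S\ref{SecVer}--\ref{SecSuper}; they are also inputs to \cite{CEO1}.

\item The closest precedent for the key step is Ostrik's proof for fusion categories \cite{Os}, extended to finite categories in \cite{EO}. Ostrik also uses an extremal argument and the $p$-th power map on the Grothendieck ring, and then concludes by lifting to characteristic zero. The new points here are the reduction to semisimple categories at the outset and the nilpotence argument in Section~\ref{SecKey}, which replaces lifting and allows infinitely many simple objects. Compressing a category as far as possible is also the theme of \cite[Theorem~A]{CEO2}.

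\item Some auxiliary steps are known, and we include their proofs for completeness. The finiteness condition of Section~\ref{SecFin} comes from \cite[Proposition~0.5]{De2} and \cite[\S4]{CEO1}. Proposition~\ref{PropSS} uses the semisimplification method of \cite{Ja,AK}, together with the trace trick that shows that dimensions lie in $\FF_p$, see \cite{EHO}. Lemma~\ref{LemSplit} is due to Coulembier \cite[Theorem~C]{Co}, following \cite[\S7]{De1}. The final passage to the ground field, Proposition~\ref{PropDescent}, follows \cite[\S7]{CEO1}.

\item For \emph{finite} categories that need not be Frobenius exact, fiber functors to higher Verlinde categories were recently constructed in \cite{CF,OAI}. We do not use these results.
\end{enumerate}
\end{remark}

The paper is arranged as follows. Section~\ref{SecPrel} fixes conventions and records the quoted results. Section~\ref{SecFin} extracts from (2) and (3) the one finiteness property we need. Section~\ref{SecSS} constructs functors to semisimple categories. Section~\ref{SecKey} contains the key lemma, and Section~\ref{SecProof} deduces Theorem~\ref{MainThm}.

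\section{Preliminaries}\label{SecPrel}

Throughout, $p$ is a prime, and $\kk,\KK,\LL$ denote algebraically closed fields of characteristic $p$.

\subsection{Tensor categories and functors}
A \emph{pre-Tannakian category} over $\KK$ is an essentially small $\KK$-linear abelian rigid symmetric monoidal category with bilinear tensor product, in which $\End(\be)=\KK$ and each object $X$ has finite length $\ell(X)$. Its unit is simple, its tensor product is exact, and a tensor product of non-zero objects is non-zero; see \cite{De1,EGNO}. We write $\langle X\rangle$ for the smallest full subcategory containing $\be$ and $X$ that is closed under sums, subquotients, duals and tensor products.

By a \emph{semisimple category} we always mean a semisimple pre-Tannakian category over some algebraically closed field of characteristic $p$. Endomorphisms of its simple objects are scalars.

A \emph{tensor functor} is an exact symmetric monoidal functor between pre-Tannakian categories, \emph{possibly over different fields, with no linearity imposed}. Such a functor is faithful. On $\End(\be)$ it induces an embedding of the ground fields, and it is semilinear with respect to this embedding.

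\subsection{The Verlinde category}\label{SecVer}
Let $\Ver_p$ be the quotient of the category of finite dimensional $\FF_p[C_p]$-modules by the negligible morphisms, where $C_p$ is the cyclic group of order $p$; see \cite[\S3]{Os}. It is semisimple. Its simple objects $\be=L_1,\dots,L_{p-1}$ are the images of the Jordan blocks of sizes $1,\dots,p-1$, they have endomorphism ring $\FF_p$, and $L_{p-1}\otimes L_i\simeq L_{p-i}$.

For a pre-Tannakian category $\C$, the product $\C\boxtimes\Ver_p$ (taken over $\FF_p$) is the pre-Tannakian category with objects $\bigoplus_iX_i\boxtimes L_i$, where $X_i\in\C$. It is semisimple if $\C$ is. A tensor functor $F$ out of $\C$ induces a tensor functor $F\boxtimes\id$ out of $\C\boxtimes\Ver_p$, and there is a tensor functor
\[
\mu:\C\boxtimes\Ver_p\boxtimes\Ver_p\to\C\boxtimes\Ver_p,\qquad X\boxtimes V\boxtimes W\mapsto X\boxtimes(V\otimes W).
\]
We put $\Ver_p(\KK)=\Ve_\KK\boxtimes\Ver_p$. The objects $L_1$ and $L_{p-1}$ span a subcategory $\sVec_\KK\subset\Ver_p(\KK)$. It is the category of supervector spaces if $p>2$, and $\Ve_\KK$ if $p=2$.

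\subsection{The Frobenius functor}\label{SecFr}
For $X\in\C$, let $\sigma$ be the cyclic permutation of $X^{\otimes p}$ and put $N=1-\sigma$, so that $N^p=0$. The Frobenius functor is
\[
\Fr(X)=\bigoplus_{i=1}^{p-1}\Fr_i(X)\boxtimes L_i,\qquad
\Fr_i(X)=\frac{\ker N\cap\im N^{i-1}}{\ker N\cap\im N^{i}}.
\]
By \cite[\S3]{Os} and \cite[\S5]{EO}, it is an additive symmetric monoidal functor $\C\to\C\boxtimes\Ver_p$, which acts on scalars by $\lambda\mapsto\lambda^p$. For every tensor functor $F$ there is an isomorphism of monoidal functors
\begin{equation}\label{EqNat}
\Fr\circ F\simeq(F\boxtimes\id)\circ\Fr.
\end{equation}
Thus $\Fr$ is a tensor functor exactly when $\C$ is Frobenius exact. This is automatic if $\C$ is semisimple. In that case $\Fr_i(X)$ is the multiplicity object of the Jordan block of size $i$ in $X^{\otimes p}$. As blocks of size $p$ contribute nothing modulo $p$, the Grothendieck ring $\Gr(\C)$ satisfies
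\begin{equation}\label{EqCong}
[X]^p\equiv\sum_{i=1}^{p-1}i\,[\Fr_i(X)]\pmod p;
\end{equation}
this is \cite[Lemma~3.7]{Os}. Finally, by \cite[Example~3.8]{Os}, in $\Ver_p(\KK)$ one has
\begin{equation}\label{EqFrVer}
\Fr(L_i)\simeq\be\boxtimes L_i\quad(i\text{ odd}),\qquad
\Fr(L_i)\simeq L_{p-1}\boxtimes L_{p-i}\quad(i\text{ even}).
\end{equation}

\subsection{Super fiber functors}\label{SecSuper}
A semisimple category is \emph{pointed} if its simple objects are invertible.

\begin{lemma}\label{LemPointed}
Every pointed category over $\KK$ has a tensor functor to $\sVec_\KK$.
\end{lemma}

Indeed, by \cite[Theorem~3.3]{JS} such a category consists of the vector spaces graded by an abelian group $\Gamma$, with the sign rule given by a homomorphism $\Gamma\to\{\pm1\}\subset\KK^\times$. See also \cite[Example~6.2.3]{Co}.

The following standard result on fields of definition is used only in Proposition~\ref{PropDescent}.

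\begin{theorem}[Deligne, see {\cite[\S6.4]{Co}}]\label{ThmNeutral}
If a pre-Tannakian category over $\kk$ has a tensor functor to $\sVec_\KK$ for some $\KK$, then it has a $\kk$-linear tensor functor to $\sVec_\kk$, and the latter is unique up to isomorphism.
\end{theorem}

\section{Finiteness properties}\label{SecFin}

In this section we consider additive symmetric monoidal categories with biadditive tensor product in which $\End(\be)$ is a field, say $\KK$.

\begin{definition}
An object $X$ is \emph{bounded by $n$} if the map $\KK S_n\to\End(X^{\otimes n})$ is not injective. A category is \emph{bounded} if each of its objects is bounded by some $n$.
\end{definition}

Being bounded by $n$ passes to direct summands. It also passes to images under additive symmetric monoidal functors, since these are injective on scalars.

\begin{lemma}\label{LemBounded}
\begin{enumerate}
\item A pre-Tannakian category is bounded if it has moderate growth, or if each of its objects has a vanishing alternating power.
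\item If $X_1\oplus\dots\oplus X_n$ is a direct summand of an object bounded by $n$, then $X_1\otimes\dots\otimes X_n=0$. In particular, an object of a semisimple category that is bounded by $n$ has length less than $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In the first case, for large $n$,
\[
\dim\End(X^{\otimes n})=\dim\Hom(\be,(X\otimes X^*)^{\otimes n})\le\ell((X\otimes X^*)^{\otimes n})<n!.
\]
In the second case a skew-symmetrizer acts by zero.

(2) The $n!$ permutations map the summand $X_1\otimes\dots\otimes X_n$ of $(X_1\oplus\dots\oplus X_n)^{\otimes n}$ isomorphically onto $n!$ different summands. If it is non-zero, they are therefore linearly independent.
\end{proof}

\section{Functors to semisimple categories}\label{SecSS}

\subsection{Semisimplification of free modules}
Let $\C$ be pre-Tannakian and let $A$ be a commutative algebra in $\Ind\C$. The $A$-modules $A\otimes X$ with $X\in\C$ form an additive rigid symmetric monoidal category $\C_A$. The endomorphism ring of its unit is $R=\Hom(\be,A)$, so traces in $\C_A$ take values in $R$.

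\begin{proposition}\label{PropSS}
Assume that $\C$ is bounded, and let $\chi:R\to\LL$ be a ring homomorphism. Then there are a semisimple category $\cD$ over $\LL$ and an additive symmetric monoidal functor $Q:\C_A\to\cD$ that induces $\chi$ on endomorphisms of the unit.
\end{proposition}

\begin{proof}
We first show that every endomorphism $f$ in $\C_A$ satisfies
\begin{equation}\label{EqTr}
\Tr(f^p)=\Tr(f)^p.
\end{equation}
Let $N$ be a nilpotent endomorphism of $M\in\C$, and let $h$ be an endomorphism of the module $A\otimes M$ that commutes with $N$. We claim that $\Tr(hN)=0$. Factor $N=\iota\pi$ through $M'=\im N$. Then $h$ restricts to an endomorphism $h'$ of $A\otimes M'$, which commutes with $N'=N|_{M'}=\pi\iota$, and
\[
\Tr(hN)=\Tr(\iota h'\pi)=\Tr(h'N').
\]
The claim follows by induction on $\ell(M)$. For $f\in\End_A(A\otimes X)$, take $M=X^{\otimes p}$, $h=f^{\otimes p}$ and $N=1-\sigma$. Since $\Tr(f^{\otimes p})=\Tr(f)^p$ and $\Tr(f^{\otimes p}\sigma)=\Tr(f^p)$, we obtain \eqref{EqTr}.

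Now apply $-\otimes_R\LL$ to all morphism modules of $\C_A$. Identity \eqref{EqTr} persists: both sides are additive in $f$, because $(a+b)^p-a^p-b^p$ is a sum of commutators in any ring of characteristic $p$. Next divide by the tensor ideal of negligible morphisms, that is, those $f$ with $\Tr(fg)=0$ for all $g$, and take the Karoubi envelope. Call the result $\cD$. It is rigid symmetric monoidal with $\End(\be)=\LL$, it satisfies \eqref{EqTr}, and its trace pairings are non-degenerate. It is bounded, since each object is a summand of the image of an object of $\C$.

Suppose that $u_1,\dots,u_n:\be\to Y$ are linearly independent in $\cD$. By non-degeneracy there are $v_i:Y\to\be$ with $v_iu_j=\delta_{ij}$, so $\be^{\oplus n}$ is a summand of $Y$. By Lemma~\ref{LemBounded}(2), $Y$ is not bounded by $n$. Hence $\Hom(\be,Y)$ is finite dimensional for every $Y$, and by rigidity so are all morphism spaces.

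By \eqref{EqTr}, nilpotent endomorphisms have trace zero. The radical of $\End(Y)$ thus consists of negligible morphisms, and so it vanishes. A Karoubian category whose endomorphism algebras are finite dimensional and semisimple is semisimple abelian: each object is a finite sum of objects with endomorphism algebra $\LL$, and any non-zero morphism between two of these is invertible.
\end{proof}

\subsection{Splitting exact sequences}

\begin{lemma}\label{LemSplit}
If $\C$ is Frobenius exact, there is a non-zero commutative algebra $A\in\Ind\C$ such that $A\otimes-$ turns every short exact sequence in $\C$ into a split sequence of $A$-modules.
\end{lemma}

\begin{proof}
Let $u:\be\to E$ be non-zero. We first show that no power of $u$ vanishes in the symmetric algebra $\Sym E$. The morphism $\Fr_1(u)$ is non-zero by exactness, which says that $u^{\otimes p}$ is non-zero in the $C_p$-coinvariants of $E^{\otimes p}$. Iterate this $j$ times and put $n=p^j$. We find that $q\circ u^{\otimes n}\ne0$, where $q$ is the projection from $E^{\otimes n}$ onto its coinvariants under the iterated wreath product $P=C_p\wr\dots\wr C_p$, a Sylow $p$-subgroup of $S_n$. The morphism
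\[
\tau=\sum_{Ps\in P\backslash S_n}q\circ s
\]
factors through $\Sym^nE$, and $\tau\circ u^{\otimes n}=[S_n:P]\,q\circ u^{\otimes n}\ne0$. So $u^{p^j}\ne0$ for all $j$.

It follows that the algebra
\[
A_u=\Sym(E)/(u-1)=\varinjlim\big(\be\xrightarrow{u}E\xrightarrow{u}\Sym^2E\xrightarrow{u}\cdots\big)
\]
is non-zero. The canonical morphism $E\to A_u$ restricts along $u$ to the unit.

Given a monomorphism $X\to Y$, let $u:\be\to E$ be the pushout of $X\otimes X^*\to Y\otimes X^*$ along the evaluation $X\otimes X^*\to\be$. It is again a monomorphism. The transpose $Y\to A_u\otimes X$ of the composite $Y\otimes X^*\to E\to A_u$ extends to an $A_u$-linear retraction of $A_u\otimes X\to A_u\otimes Y$.

Let $A$ be the tensor product of the algebras $A_u$, over a set of representatives of the monomorphisms in $\C$. It is the filtered colimit of the finite tensor products, whose units are monomorphisms. Hence $A\neq0$.
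\end{proof}

\begin{corollary}\label{CorSS}
A bounded Frobenius exact category has a tensor functor to a semisimple category.
\end{corollary}

\begin{proof}
Take $A$ as in Lemma~\ref{LemSplit}. The ring $R$ is non-zero, so it has a homomorphism $\chi$ to an algebraically closed field. With $Q$ as in Proposition~\ref{PropSS}, the functor $Q(A\otimes-)$ sends short exact sequences to split ones, and so it is exact.
\end{proof}

\section{Key lemma}\label{SecKey}

In this section $\cD$ is a bounded semisimple category over $\KK$, and $R=\KK\otimes_{\mathbb Z}\Gr(\cD)$. This commutative $\KK$-algebra has a basis given by the classes of the simple objects.

\subsection{Stable objects}

\begin{definition}
A simple object $S\in\cD$ is \emph{stable} if $G(S)$ is simple for every tensor functor $G$ from $\cD$ to a semisimple category.
\end{definition}

Let $S$ be stable. As $\Fr$ is a tensor functor to a semisimple category, we have
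\[
\Fr(S)\simeq\varphi(S)\boxtimes L_i
\]
for a simple object $\varphi(S)\in\cD$ and some $0<i<p$. The object $\varphi(S)$ is again stable. Indeed, for any $G$ as above, the tensor functor $(G\boxtimes\id)\circ\Fr$ sends $S$ to $G(\varphi(S))\boxtimes L_i$, which must be simple. By \eqref{EqCong} we have $[S]^p=i[\varphi(S)]$ in $R$, and therefore
\begin{equation}\label{EqPower}
[S]^{p^j}\in\FF_p^\times\cdot[\varphi^j(S)]\qquad\text{for all }j\ge0.
\end{equation}

To iterate $\Fr$, we use the tensor endofunctor $\Phi=\mu\circ(\Fr\boxtimes\id)$ of $\cD\boxtimes\Ver_p$, and regard $\cD$ as the subcategory $\cD\boxtimes\be$. For stable $S$,
\begin{equation}\label{EqPhi}
\Phi^j(S)\simeq\varphi^j(S)\boxtimes V\qquad\text{for some non-zero }V\in\Ver_p.
\end{equation}

\subsection{Characters are traces}

\begin{lemma}\label{LemChar}
For every ring homomorphism $\chi:R\to\LL$ there are a tensor functor $G$ from $\cD$ to a semisimple category over $\LL$, acting on scalars by $\chi|_\KK$, and a monoidal natural transformation $g:G\to G$, such that $\Tr(g_Y)=\chi([Y])$ for all $Y\in\cD$.
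\end{lemma}

\begin{proof}
We use the coordinate algebra of the fundamental group of $\cD$ \cite[\S8]{De1},
\[
\cO=\int^{Y\in\cD}Y^*\otimes Y=\bigoplus_{S\text{ simple}}S^*\otimes S.
\]
If $c_Y:Y^*\otimes Y\to\cO$ are the canonical morphisms, its commutative multiplication is defined by requiring that the product of $c_Y$ and $c_{Y'}$ be $c_{Y\otimes Y'}$. Transposing $c_Y$ gives an $\cO$-linear endomorphism $\gamma_Y$ of $\cO\otimes Y$. By construction, $\gamma$ is a monoidal natural endomorphism of the functor $\cO\otimes-:\cD\to\cD_\cO$.

In particular, $\Tr(\gamma_Y)\in\Hom(\be,\cO)$ is additive and multiplicative in $Y$. For simple $S$, the trace of $\gamma_S$ is the coevaluation $\be\to S^*\otimes S\subset\cO$, which spans $\Hom(\be,S^*\otimes S)$. So $[Y]\mapsto\Tr(\gamma_Y)$ identifies $R$ with $\Hom(\be,\cO)$. Apply Proposition~\ref{PropSS} to $\cO$ and $\chi$, and put $G=Q(\cO\otimes-)$ and $g=Q(\gamma)$. The additive functor $G$ is exact because $\cD$ is semisimple.
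\end{proof}

\subsection{Stable objects become invertible}

\begin{lemma}\label{KeyLemma}
Let $S\in\cD$ be stable, and assume that every simple summand of $S\otimes S^*$ is stable. Then $\varphi^j(S)$ is invertible for all large $j$.
\end{lemma}

\begin{proof}
Let $Z$ be a simple summand of $S\otimes S^*$, and let $d\in\KK$ be its dimension. Take any $\chi:R\to\LL$, and choose $G$ and $g$ as in Lemma~\ref{LemChar}. The objects $G(S)$ and $G(S^*)\simeq G(S)^*$ are simple, so $g_{S\otimes S^*}=g_S\otimes g_{S^*}$ is a scalar. This scalar is $1$, since $S\otimes S^*$ contains $\be$. Hence $g_Z=\id$, and
\[
\chi([Z])=\dim G(Z)=\chi(d).
\]
As $\chi$ was arbitrary, $[Z]-d$ lies in every prime ideal of $R$, so it is nilpotent. Thus $[Z]^{p^j}=d^{p^j}[\be]$ for all large $j$. Comparing with \eqref{EqPower}, and using that the simple classes form a basis, we get $\varphi^j(Z)\simeq\be$.

Take $j$ large enough for all of the finitely many $Z$. By \eqref{EqPhi}, $\Phi^j(S\otimes S^*)$ lies in $\Ve_\KK\boxtimes\Ver_p$. On the other hand,
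\[
\Phi^j(S\otimes S^*)\simeq\big(\varphi^j(S)\otimes\varphi^j(S)^*\big)\boxtimes(V\otimes V^*)
\]
with $V\ne0$. So $\varphi^j(S)\otimes\varphi^j(S)^*$ is a sum of copies of $\be$. There is exactly one copy, because $\varphi^j(S)$ is simple.
\end{proof}

\section{Proof of the main theorem}\label{SecProof}

\subsection{Fiber functors over an extension field}

\begin{theorem}\label{ThmExt}
A bounded Frobenius exact category $\C$ has a tensor functor to $\Ver_p(\KK)$ for some $\KK$.
\end{theorem}

\begin{proof}
We first construct such a functor on $\langle X\rangle$, for a given $X\in\C$. Put $W=X\oplus(X\otimes X^*)$. Tensor functors $F$ from $\C$ to semisimple categories exist by Corollary~\ref{CorSS}. By Lemma~\ref{LemBounded}(2), the lengths $\ell(F(W))$ have an upper bound independent of $F$. Choose $F:\C\to\cD$ with $\ell(F(W))$ maximal, and let $\KK$ be the ground field of $\cD$. After shrinking $\cD$, we may assume that each of its objects is a summand of an object in the image of $F$. Then $\cD$ is bounded.

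Every simple summand of $F(W)$ is stable. Otherwise, since tensor functors kill no non-zero object, composing $F$ with a suitable $G$ would increase the length. If $S$ is a simple summand of $F(X)$, then $S$ and $S\otimes S^*$ are both summands of $F(W)$, so Lemma~\ref{KeyLemma} applies to $S$.

By \eqref{EqPhi}, for large $j$ the object $\Phi^jF(X)$ therefore lies in $\cD_{\rm pt}\boxtimes\Ver_p$, where $\cD_{\rm pt}\subset\cD$ is the pointed subcategory spanned by the invertible objects. The same then holds for the image of every object of $\langle X\rangle$. With Lemma~\ref{LemPointed} we obtain the tensor functor
\[
\langle X\rangle\xrightarrow{\Phi^jF}\cD_{\rm pt}\boxtimes\Ver_p\longrightarrow\sVec_\KK\boxtimes\Ver_p\xrightarrow{\ \mu\ }\Ver_p(\KK).
\]

Now choose such a functor $F_X:\langle X\rangle\to\Ver_p(\KK_X)$ for each $X$ in a set of representatives of the objects of $\C$. The sets $\{X: Y\in\langle X\rangle\}$, for $Y\in\C$, have the finite intersection property, so they all belong to some ultrafilter $\cU$. The ultraproduct $\KK=\prod_\cU\KK_X$ is an algebraically closed field. Write $F_X(Y)=\bigoplus_iF_X^i(Y)\boxtimes L_i$, and define
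\[
F_\cU(Y)=\bigoplus_{i=1}^{p-1}\Big(\prod\nolimits_\cU F_X^i(Y)\Big)\boxtimes L_i.
\]
By Lemma~\ref{LemBounded}(2), the dimensions of the vector spaces $F^i_X(Y)$ are bounded independently of $X$. Ultraproducts of spaces of bounded dimension are finite dimensional over $\KK$, and their formation is exact and commutes with tensor products. So the monoidal structures of the $F_X$ make $F_\cU:\C\to\Ver_p(\KK)$ a tensor functor.
\end{proof}

\subsection{Descent and uniqueness}

\begin{proposition}\label{PropDescent}
Let $\C$ be a Frobenius exact category over $\kk$ with a tensor functor to $\Ver_p(\KK)$ for some $\KK$. Then $\C$ has a $\kk$-linear tensor functor to $\Ver_p(\kk)$, unique up to isomorphism.
\end{proposition}

\begin{proof}
Let $\C_0\subset\C$ be the tensor subcategory generated by all the objects $\Fr_i(Y)$, so that $\Fr$ takes values in $\C_0\boxtimes\Ver_p$. By \eqref{EqNat} and \eqref{EqFrVer}, every tensor functor from $\C$ to a category $\Ver_p(\LL)$ sends $\C_0$ into $\sVec_\LL$. By Theorem~\ref{ThmNeutral}, there is thus a $\kk$-linear tensor functor $\omega:\C_0\to\sVec_\kk$, unique up to isomorphism.

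Consider the tensor endofunctor $\Psi=\mu\circ\Fr$ of $\Ver_p(\kk)$. By \eqref{EqFrVer} it fixes each $L_i$ up to isomorphism, and it acts on scalars by the bijection $\lambda\mapsto\lambda^p$. Hence it is an equivalence, and
\[
F_0=\Psi^{-1}\circ\mu\circ(\omega\boxtimes\id)\circ\Fr:\ \C\to\Ver_p(\kk)
\]
is a $\kk$-linear tensor functor. If $F$ is another one, then $F|_{\C_0}\simeq\omega$, and \eqref{EqNat} gives
\[
\Psi\circ F\simeq\mu\circ(F|_{\C_0}\boxtimes\id)\circ\Fr\simeq\Psi\circ F_0.
\]
So $F\simeq F_0$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{MainThm}]
Assume (1), and let $F$ be the functor. The functors $F$ and $F\boxtimes\id$ are exact and faithful, and $\Fr$ is exact on $\Ver_p(\kk)$. So $\C$ is Frobenius exact by \eqref{EqNat}. For $X\in\C$, the object $F(X)$ is the image in $\Ver_p(\kk)$ of a $\kk[C_p]$-module $V$, say of dimension $d$. The module $V^{\otimes n}$ has at most $d^n$ indecomposable summands, so $\ell(X^{\otimes n})\le\ell(F(X)^{\otimes n})\le d^n$. The skew-symmetrizer kills $V^{\otimes(d+1)}$, hence $F(X)^{\otimes(d+1)}$, and hence $X^{\otimes(d+1)}$. This proves (2) and (3).

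Conversely, assume (2) or (3). Then $\C$ is bounded by Lemma~\ref{LemBounded}(1). Theorem~\ref{ThmExt} and Proposition~\ref{PropDescent} now give (1), together with the uniqueness of the functor.
\end{proof}

\begin{thebibliography}{EGNO}

\bibitem[AK]{AK} Y.~Andr\'e and B.~Kahn, \emph{Nilpotence, radicaux et structures mono\"idales}, with an appendix by P.~O'Sullivan, Rend. Sem. Mat. Univ. Padova \textbf{108} (2002), 107--291.

\bibitem[Co]{Co} K.~Coulembier, \emph{Tannakian categories in positive characteristic}, Duke Math. J. \textbf{169} (2020), 3167--3219; arXiv:1812.02452.

\bibitem[CEO1]{CEO1} K.~Coulembier, P.~Etingof and V.~Ostrik, \emph{On Frobenius exact symmetric tensor categories}, with an appendix by A.~Kleshchev, Ann. of Math. (2) \textbf{197} (2023), 1235--1279; arXiv:2107.02372.

\bibitem[CEO2]{CEO2} K.~Coulembier, P.~Etingof and V.~Ostrik, \emph{Incompressible tensor categories}, Adv. Math. \textbf{457} (2024); arXiv:2306.09745.

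\bibitem[CF]{CF} K.~Coulembier and J.~Flake, \emph{The Benson--Etingof--Ostrik conjecture for finite tensor categories}, arXiv:2610.04096.

\bibitem[De1]{De1} P.~Deligne, \emph{Cat\'egories tannakiennes}, The Grothendieck Festschrift, Vol.~II, Progr. Math. \textbf{87}, Birkh\"auser, 1990, 111--195.

\bibitem[De2]{De2} P.~Deligne, \emph{Cat\'egories tensorielles}, Mosc. Math. J. \textbf{2} (2002), 227--248.

\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. \textbf{205}, Amer. Math. Soc., 2015.

\bibitem[EHO]{EHO} P.~Etingof, N.~Harman and V.~Ostrik, \emph{$p$-adic dimensions in symmetric tensor categories in characteristic $p$}, Quantum Topol. \textbf{9} (2018), 119--140.

\bibitem[EO]{EO} P.~Etingof and V.~Ostrik, \emph{On the Frobenius functor for symmetric tensor categories in positive characteristic}, J. Reine Angew. Math. \textbf{773} (2021), 165--198; arXiv:1912.12947.

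\bibitem[Ja]{Ja} U.~Jannsen, \emph{Motives, numerical equivalence, and semi-simplicity}, Invent. Math. \textbf{107} (1992), 447--452.

\bibitem[JS]{JS} A.~Joyal and R.~Street, \emph{Braided tensor categories}, Adv. Math. \textbf{102} (1993), 20--78.

\bibitem[OAI]{OAI} OpenAI, \emph{Fiber functors for finite symmetric tensor categories in positive characteristic}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem[Os]{Os} V.~Ostrik, \emph{On symmetric fusion categories in positive characteristic}, Selecta Math. (N.S.) \textbf{26} (2020), Paper No.~36; arXiv:1503.01492.

\end{thebibliography}

\end{document}
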